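# Exact solution of the Zwanzig–Lauritzen model under a force of arbitrary direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Zwanzig–Lauritzen model of chain folding for a pulling force of any magnitude and direction. The generating function is a ratio of ${}_1F_4$ hypergeometric series. On the whole phase boundary unfolding is continuous, with a free energy exponent $3/2$ and an explicit amplitude. The proof also covers the interacting partially directed walk on the square lattice, for which the order of the transition under a transverse force had been left unproved. For the Zwanzig–Lauritzen chain we further obtain the partition function at large length, including its prefactor, in both phases and across the critical window. Reentrance occurs if and only if the pulling angle is below a critical value.

---

Single molecule pulling experiments [1] infer folding thermodynamics from the response of a finite chain to a force. Solvable models allow such inferences to be tested. For this purpose Samanta and Thirumalai [2] solved the Zwanzig–Lauritzen (ZL) model of polymer crystallization [3] with a force $f_x$ along the direction in which the folds are stacked. They found a second order transition and a reentrant phase boundary for an infinite chain. A force in that direction only shifts the fold energy. A transverse force $f_y$ couples to every segment, with alternating sign, and the Bessel function solution no longer applies.

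More is known about a close relative, the interacting partially directed self-avoiding walk (IPDSAW). For $f_y=0$, its tricritical scaling was obtained in [4,5], and the low temperature partition function of its semi-continuous version in [6]. At zero force there are rigorous results for the critical amplitude [7], and for the partition function in both phases and at the critical point [8,9]. For $f_y\ne0$, the lattice generating function was given in [4], and Brak et al. [10] located the transition. They noted that their analysis suggests, but does not prove, that it remains second order. Lam and Zhen [11] also report a second order transition. We know of no proof, critical amplitude or sharp finite-length asymptotics for $f_y\neq0$ in either model.

Here we treat a general force $(f_x,f_y)$. We obtain the ZL generating function in closed form, Eqs. (10) and (11). We prove the critical law, Eq. (19), for both models. For the ZL model we then find the partition function of a long chain in all three regimes, Eqs. (15), (27) and (32), and the condition for reentrance, Eq. (36). Throughout, $\simeq$ means that the ratio of the two sides tends to one, and $c,C$ are positive constants that may change from line to line.

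## Zwanzig–Lauritzen model with a vector force:

A conformation has $N\ge1$ segments of lengths $x_i\geq0$, pointing alternately along $+y$ and $-y$. They are joined by folds of length $q>0$ and energy $u$. The total length is $L=\sum x_i+(N-1)q$. The end-to-end vector has components $X=(N-1)q$ and $Y=\sum(-1)^{i-1}x_i$. With $J>0$, the energy is

$$E=(N-1)u-J\sum_{i=1}^{N-1}\min(x_i,x_{i+1})-f_xX-f_yY. \tag{1}$$

The partition function $Z(L)$ is the integral of $e^{-\beta E}$ over the $x_i$ at fixed $L$, summed over $N$, with $\beta=1/k_BT$. A term in $f_y$ appears in [2], but there $Y-x_N$ is held constant and $f_y$ is later set to zero.

Define

$$\kappa=\beta J,\quad g=\beta f_y,\quad a=\frac{\kappa-g}{2},\quad b=\frac{\kappa+g}{2},\quad t=e^{-\beta(u+Jq-f_xq)}. \tag{2}$$

Following [3,12], we use the increments $d_i=x_{i+1}-x_i$, $0\le i\le N$, with $x_0=x_{N+1}=0$. Then

$$\sum\min(x_i,x_{i+1})=\sum x_i-\tfrac12\sum|d_i|,\qquad Y=\tfrac12\sum(-1)^id_i.$$

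The Boltzmann weight therefore factorizes in terms of

$$k(d)=e^{-\kappa|d|/2+gd/2}, \tag{3}$$

which equals $e^{-ad}$ for $d>0$ and $e^{-b|d|}$ for $d<0$. Setting

$$\Omega_N(S)=\int_{x_i>0}d^Nx\;\delta\Big(\sum x_i-S\Big)\prod_{i=0}^Nk\big((-1)^id_i\big), \tag{4}$$

we have

$$Z(L)=e^{\kappa L}\sum_{N\ge1}W_N,\qquad W_N=t^{N-1}\Omega_N(S_N),\qquad S_N=L-(N-1)q. \tag{5}$$

## Evaluation of the partition function:

Let $w_N^+(\eta)=\int_0^\infty e^{-\eta S}\Omega_N(S)\,dS$. Let $w_N^-$ be the same quantity with $g\to-g$, and put $w_0^\pm=1$. The integrals converge for $\eta>\eta_0=\max(0,|g|-\kappa)$, because $k(x-y)\le e^{\eta_0(|x|+|y|)/2}$. For even $N$, reading the chain backwards shows that $w_N^+=w_N^-$.

We use an inflation argument of the kind developed for directed cluster models [13]. Suppose the shortest segment is the $j$th and has length $x$. Shorten every segment by $x$. Only $d_0$ and $d_N$ change, so this extracts a factor $e^{-(N\eta+2a)x}$ for odd $N$ and $e^{-(N\eta+\kappa)x}$ for even $N$. The remainder splits at $j$ into two independent chains. Integration over $x$ gives

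$$(N\eta+\kappa-g\,1_{N\ \rm odd})\,w_N^+=\sum_{j\ \rm odd}w_{j-1}^+w_{N-j}^-+\sum_{j\ \rm even}w_{j-1}^+w_{N-j}^+, \tag{6}$$

where $1\le j\le N$. Introduce

$$P=\sum_{N\ \rm odd}w_N^+z^N,\qquad M=\sum_{N\ \rm odd}w_N^-z^N,\qquad Q=\sum_{N\geq0\ \rm even}w_N^+z^N,$$

and $\theta=z\,\partial_z$. Equation (6) becomes

$$\begin{aligned}(\eta\theta+2a)P&=z(P^2+Q^2),\\ (\eta\theta+2b)M&=z(M^2+Q^2),\\ (\eta\theta+\kappa)Q&=\kappa+zQ(P+M).\end{aligned} \tag{7}$$

It follows that $\Delta=PM-Q^2$ satisfies

$$(\eta\theta+2\kappa)\Delta=z(P+M)\Delta-2\kappa Q.$$

Multiplication by $\tau=\exp[-\eta^{-1}\int_0^z(P+M)\,dz']$ makes the system linear:

$$\begin{aligned}(\eta\theta+\kappa)(\tau Q)&=\kappa\tau,\\ (\eta\theta+2\kappa)(\tau\Delta)&=-2\kappa\,\tau Q,\\ (\eta\theta+2a)(\tau P)=(\eta\theta+2b)(\tau M)&=-z\,\tau\Delta,\\ \eta\theta\tau&=-z(\tau P+\tau M).\end{aligned} \tag{8}$$

Write $\tau=\sum\tau_nz^{2n}$, with $\tau_0=1$. The first three lines give

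$$[z^{2n}]\,\tau Q=\frac{\kappa\tau_n}{\kappa+2n\eta},\qquad [z^{2n+1}]\,\tau P=\frac{\kappa^2\tau_n}{(\kappa+n\eta)(\kappa+2n\eta)(2a+(2n+1)\eta)},$$

and the same expression for $\tau M$ with $b$ in place of $a$. The last line then closes the recursion:

$$\frac{\tau_{n+1}}{\tau_n}=-\frac{\kappa^2\,[\kappa+(2n+1)\eta]}{(n+1)\eta\,(\kappa+n\eta)(\kappa+2n\eta)\{[\kappa+(2n+1)\eta]^2-g^2\}}. \tag{9}$$

Put $\nu=\kappa/\eta$, $\nu_\pm=(\kappa+\eta\pm g)/2\eta$ and $\zeta=-\kappa^2z^2/4\eta^4$. We obtain the entire functions of $z$

$$\begin{aligned}\tau&={}_1F_4\big(\tfrac{\nu+1}2;\ \nu,\tfrac\nu2,\nu_-,\nu_+;\ \zeta\big),\\ \tau Q&={}_1F_4\big(\tfrac{\nu+1}2;\ \nu,\tfrac\nu2+1,\nu_-,\nu_+;\ \zeta\big),\\ \tau P&=\frac{z}{2a+\eta}\;{}_1F_4\big(\tfrac{\nu+1}2;\ \nu+1,\tfrac\nu2+1,\nu_-+1,\nu_+;\ \zeta\big).\end{aligned} \tag{10}$$

By Eq. (5), wherever the integral converges,

$$\boxed{\;G(\eta)=\int_0^\infty e^{-(\eta+\kappa)L}Z(L)\,dL=\frac{\tau P+\tau Q-\tau}{z\,\tau}\bigg|_{z=te^{-q\eta}}.\;} \tag{11}$$

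This solves the model for every force. At $g=0$, the sum $P+Q$ obeys a scalar Riccati equation, whose solution is the Bessel function ratio of [3].

## Phase transition:

To locate the leading singularity of $G$, consider the operator on $L^2(0,\infty)$ with kernel

$$K(x,y)=e^{-\eta x/2}k(x-y)e^{-\eta y/2},$$

and the vectors $v_\pm(x)=e^{-\eta x/2}k(\pm x)$. The alternating signs in Eq. (4) make $K$ alternate with its transpose:

$$\begin{aligned}w^+_{2n+1}&=\langle v_+,(KK^T)^nv_+\rangle,\\ w^-_{2n+1}&=\langle v_-,(K^TK)^nv_-\rangle,\\ w^+_{2n+2}&=\langle v_+,(KK^T)^nKv_-\rangle.\end{aligned} \tag{12}$$

The relevant quantity is thus the largest singular value, $\Lambda(\eta)=\|K\|$.

For $\eta>\eta_0$, $K$ is Hilbert–Schmidt, analytic in its parameters, and has a positive kernel. By the Perron–Frobenius–Jentzsch theorem, $\Lambda^2$ is a simple eigenvalue of $KK^T$ with a positive eigenfunction. Hence $\Lambda$ is analytic, and $P,M,Q$ converge for $|z|<1/\Lambda$ and have a simple pole at $1/\Lambda$. By the definition of $\tau$, its first positive zero is $1/\Lambda$.

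The function $\Lambda(\eta)$ decreases to zero as $\eta\to\infty$. Its limit as $\eta\downarrow\eta_0$ depends on $g$. If $g\ge\kappa$, then $K$ maps the indicator of $(0,1)$ to a function exceeding $c\,e^{-(\eta-\eta_0)x/2}$ for $x>1$, so $\Lambda\to\infty$. Transposition covers $g\le-\kappa$. If $|g|<\kappa$, then $\Lambda\le k_0=\int k=\kappa/ab$, and Eq. (18) below shows that $\Lambda\to k_0$. In this case we define

$$\rho=tk_0=\frac{4Jk_BT}{J^2-f_y^2}\,e^{-\beta(u+Jq-f_xq)},\qquad \sigma^2=\frac1{a^2}+\frac1{b^2}, \tag{13}$$

where $\sigma^2$ is the variance of the probability density $p=k/k_0$. The equation

$$te^{-q\eta_1}\Lambda(\eta_1)=1 \tag{14}$$

therefore has a root $\eta_1>\eta_0$ exactly when $|f_y|\ge J$ or $\rho>1$. This is the extended phase. The root is unique, simple and analytic in the parameters. It is the largest real zero of the denominator in Eq. (11).

There is no other singularity of $G$ on the line $\mathrm{Re}\,\eta=\eta_1$. Off the real axis, the integral defining the kernel of $KK^T$ has an oscillating integrand, so its modulus is strictly smaller than at $\eta_1$. A nonzero solution of $z^2KK^T\phi=\phi$ would then satisfy $|\phi|<(z^2KK^T)_{\eta_1}|\phi|$. Pairing with the positive eigenfunction gives a contradiction.

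Lengthening the first segment shows that $e^{|g|L}Z(L)$ is nondecreasing, so we may use the Wiener–Ikehara theorem [14]. It concerns a nonnegative nondecreasing function whose Laplace transform converges for $\mathrm{Re}\,s>s_0>0$. If the transform is analytic on $\mathrm{Re}\,s=s_0$ apart from a simple pole at $s_0$, the function is asymptotic to the residue times $e^{s_0L}$. Thus, in the extended phase,

$$Z(L)\simeq\big(\mathrm{Res}_{\eta_1}G\big)\,e^{(\kappa+\eta_1)L}. \tag{15}$$

It remains to find $\Lambda$ for $|g|<\kappa$ and small $\eta=\epsilon^3$. On the whole line, $K\phi=k_0\,\chi\,[p*(\chi\phi)]$, where $\chi=e^{-\eta x/2}$ for $x>0$ and $\chi=0$ otherwise. Take a real unit vector $\phi_0$, and let $\phi_1=\chi\phi_0$ and $\phi_2=p*\phi_1$. Adding the losses of squared norm in the three steps gives

$$1-\frac{\|K\phi_0\|^2}{k_0^2}=\int(1-\chi^2)(\phi_0^2+\phi_2^2)\,dx+\int(1-|\hat p|^2)\,|\hat\phi_1|^2\,\frac{dr}{2\pi}. \tag{16}$$

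The Fourier transform $\hat p(r)=ab/[(a+ir)(b-ir)]$ satisfies $1-|\hat p|^2\simeq\sigma^2r^2$ as $r\to0$. For all $r$ it also satisfies

$$1-|\hat p|^2\ge c\min(r^2,1),\qquad |1-\hat p|^2\le C\min(r^2,1).$$

First choose $\phi_1(x)\propto F(\epsilon x)$, with $F$ smooth, normalized and compactly supported in $(0,\infty)$. Since $p$ has exponential tails, Eq. (16) divided by $\epsilon^2$ tends to

$$\mathcal E[F]=\int\big(\sigma^2F'^2+2|y|F^2\big)\,dy. \tag{17}$$

Next let $\phi_0$ be the vector that attains $\Lambda$. Every term in Eq. (16) is then $O(\epsilon^2)$. The inequality $(1-\chi)^2\le1-\chi^2$ and the bounds on $\hat p$ show that $\|\phi_0-\phi_1\|$ and $\|\phi_1-\phi_2\|$ are $O(\epsilon)$.

Rescale to $F_i(y)=\epsilon^{-1/2}\phi_i(y/\epsilon)$. By the first integral, $F_0$ has squared norm at most $C/R+o(1)$ in $|y|>R$. By the second, $F_1$ has squared norm at most $C/R^2+o(1)$ at wave numbers beyond $R$. The Kolmogorov–Riesz criterion gives a subsequence along which all three $F_i$ converge in $L^2$ to one unit vector $F$, which vanishes for $y<0$. By Fatou's lemma, the lower limit of Eq. (16) divided by $\epsilon^2$ is at least $\mathcal E[F]$. In particular $F$ is continuous, so $F(0)=0$.

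The two bounds agree. The minimum of $\mathcal E$ is the lowest Dirichlet eigenvalue of $-\sigma^2\partial_y^2+2y$, which is $2\alpha(\sigma^2/2)^{1/3}$. Here $-\alpha=-2.338\ldots$ is the first zero of the Airy function $\mathrm{Ai}$. Therefore

$$\ln(k_0/\Lambda)\simeq\alpha\,(\sigma^2/2)^{1/3}\,\eta^{2/3}. \tag{18}$$

The argument is unchanged if $a$ and $b$ tend to positive limits as $\eta\to0$, so Eq. (18) is locally uniform in them.

## Thermodynamics:

The free energy per unit length is $-J-k_BT\eta_1$. Outside the extended phase this holds with $\eta_1=0$, as Eqs. (27) and (32) will show. Equation (14) reads $\ln\rho=q\eta_1+\ln(k_0/\Lambda)$. Hence, on approaching any point of the surface $\rho=1$ from the extended side,

$$\boxed{\;\eta_1\simeq\frac{\sqrt2}{\sigma}\left(\frac{\ln\rho}{\alpha}\right)^{3/2}.\;} \tag{19}$$

This relation may be differentiated. Let $\mathbf f_c$ be a boundary point at fixed $T$. The functions $\epsilon^{-3/2}\eta_1(\mathbf f_c+\epsilon\mathbf e)$ are convex in $\mathbf e$ and have a differentiable limit, so their gradients converge. Along any line crossing the boundary transversally,

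$$\lim_{L\to\infty}\frac{(\langle X\rangle,\langle Y\rangle)}{L}\simeq\frac{3\,(\ln\rho)^{1/2}}{\sqrt2\,\sigma\alpha^{3/2}}\;k_BT\,\nabla_{\mathbf f}\ln\rho. \tag{20}$$

For the ZL model, $k_BT\,\nabla_{\mathbf f}\ln\rho=\big(q,\;2k_BTf_y/(J^2-f_y^2)\big)$. The extension thus grows as a square root, in the direction normal to the phase boundary.

We now turn to the IPDSAW. A walk consists of $N$ vertical stretches of signed lengths $(-1)^{i-1}x_i$, with $x_i\in\mathbb Z$, each followed by one horizontal step. Its length is $L=N+\sum|x_i|$. It has $\sum|x_i|-\frac12\sum|d_i|$ contacts, each of energy $-J$ [12]. Its weight is therefore

$$e^{\kappa L}\,t^N\prod_{i=0}^N k\big((-1)^id_i\big),\qquad t=e^{\beta f_x-\kappa}.$$

Equation (12) holds on $\ell^2(\mathbb Z)$, with $e^{-\eta|x|/2}$ in place of $e^{-\eta x/2}$.

Concatenation shows that $\lim L^{-1}\ln Z$ exists. The walk with all $x_i=N-1$ shows that the limit is at least $\kappa$. For $\eta>\eta_0$ the generating function converges exactly when $te^{-\eta}\Lambda<1$. The excess over $\kappa$ is thus the root of Eq. (14) with $q=1$, or zero if there is no root. For $|f_y|\ge J$ a root always exists, as before. For $|f_y|<J$, sums replace the integrals in Eq. (13):

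$$\rho=\frac{e^{\beta f_x-\kappa}\sinh(\kappa/2)}{\cosh(\kappa/2)-\cosh(g/2)},\qquad \sigma^2=\frac1{4\sinh^2(a/2)}+\frac1{4\sinh^2(b/2)}. \tag{21}$$

Equation (16) and the bounds on $\hat p$ hold with $|r|\le\pi$ and $\chi=e^{-\eta|x|/2}$. For the compactness step, regard sequences as functions constant on unit cells. The squared norm of $\phi_1$ at $|r|>\pi$ is then at most $C\int_{-\pi}^{\pi}r^2|\hat\phi_1|^2dr=O(\epsilon^2)$, so the argument goes through.

The one change is that $F$ now lives on the whole line, and the minimizer of Eq. (17) is even. Hence **Eqs. (19) and (20) hold for the IPDSAW under any force**, with $\rho$ and $\sigma$ from Eq. (21) and with $-\alpha=-1.018\ldots$ the first zero of $\mathrm{Ai}'$. This settles the question left open in [10]. At zero force it reproduces Theorem B of [7].

## Finite chains near the transition:

We return to the ZL model, with $|f_y|<J$. Its weight in Eq. (4) is log-concave, which lets us pass from weak limits to pointwise ones. We use two published facts.

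(i) A linear image of a log-concave distribution is log-concave [15].

(ii) If log-concave densities $h_n$ on $\mathbb R^d$ converge in distribution to a continuous density $h$, then $\sup_y e^{c|y|}|h_n(y)-h(y)|\to0$ for some $c>0$ [16].

Each individual $W_N$ is exponentially small in $L$, since $\sum|d_i|\ge2S_N/N$. Bounded values of $N$ can therefore be ignored in this section and the next.

We first find the law of $S$ with density $\Omega_N(S)/w_N^+(0)$, by the moment method of Takács [17]. In terms of

$$R=\begin{pmatrix}P&Q\\Q&M\end{pmatrix},\qquad A=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad \Xi=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

Eq. (7) is $\eta\theta R+AR+RA=\kappa\Xi+zR^2$. Expand $R=\sum_j(-\eta)^jR_j$ at each order in $z$. The first row of $R_j$ generates $w_N^+(0)\langle S^j\rangle/j!$. At order zero, $B=A-zR_0$ satisfies

$$B^2=A^2-\kappa z\,\Xi,\qquad \det B=\sqrt{a^2b^2-\kappa^2z^2},\qquad \mathrm{tr}\,B=\sqrt{a^2+b^2+2\det B}, \tag{22}$$

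so that $B=(B^2+\det B)/\mathrm{tr}\,B$ is explicit. At order $j\geq1$,

$$BR_j+R_jB=\theta R_{j-1}+z\sum_{i=1}^{j-1}R_iR_{j-i}. \tag{23}$$

Let $z_c=ab/\kappa$, and slit the plane along the real half-lines $|z|\ge z_c$. Neither $\det B$ nor $\mathrm{tr}\,B$ vanishes in the slit plane. Equation (23) is therefore uniquely solvable there, and every $R_j$ is analytic.

Near $z_c$, each $R_j$ is a Laurent series in $\delta^{1/2}$, where $\delta=1-z/z_c$. One eigenvalue of $B$ vanishes as $\sqrt{2\delta}/\sigma$, and its projector tends to the orthogonal projector $\Pi$ on $(b,a)$. The solution of $BU+UB=U'$ is thus $U=\sigma\,\Pi U'\Pi/\sqrt{8\delta}+O(\|U'\|)$. Induction in Eq. (23) gives the leading singular terms

$$R_j\simeq\frac{\sqrt8}{\sigma z_c}\Big(\frac\sigma{\sqrt2}\Big)^j\gamma_j\,\delta^{(1-3j)/2}\,\Pi,\qquad \gamma_j=\frac{3j-4}4\gamma_{j-1}+\sum_{i=1}^{j-1}\gamma_i\gamma_{j-i}, \tag{24}$$

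with $\gamma_0=-1/2$.

For a function analytic in the slit plane, a leading singular term $\delta^{-y}$ contributes $z_c^{-N}N^{y-1}/\Gamma(y)$ to the asymptotics of the $N$th coefficient [18]. By parity, the singularity at $-z_c$ doubles this. Hence

$$w_N^+(0)\simeq\sqrt{\frac2\pi}\,\frac{\Pi_N}{\sigma z_c^{N+1}N^{3/2}},\qquad \frac{\langle S^j\rangle}{(\sigma N^{3/2})^j}\to\frac{4\sqrt\pi\;j!\,\gamma_j}{2^{j/2}\,\Gamma\big(\frac{3j-1}2\big)}. \tag{25}$$

Here $\Pi_N=b^2/(a^2+b^2)$ for odd $N$ and $\Pi_N=ab/(a^2+b^2)$ for even $N$. The estimates are locally uniform in $a$ and $b$, on which the Laurent series depend analytically.

The limits in Eq. (25) are the moments of the area under a standard Brownian excursion. They determine its law, the Airy distribution, whose density $h$ is continuous with $h(0)=0$ [17,19]. By (i) and (ii), the density $h_N$ of $S/\sigma N^{3/2}$ converges uniformly to $h$, and $h_N(y)\le Ce^{-cy}$ for large $N$. Since $t=\rho z_c$,

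$$W_N\simeq\sqrt{\frac2\pi}\,\frac{\Pi_N\,\rho^{N-1}}{\sigma^2z_c^2N^3}\;h_N\Big(\frac{S_N}{\sigma N^{3/2}}\Big). \tag{26}$$

Set $\ell=(L/\sigma)^{2/3}$ and $N=\ell v$. Let $(T,\mathbf f)$ approach a boundary point in such a way that $\ell\ln\rho\to s\in\mathbb R$. Then $\sum W_N$ becomes a Riemann sum in $v$, provided its tails are controlled. The bound $h_N(y)\le Ce^{-cy}$ controls small $v$.

For large $v$, log-concavity and $h(0)=0$ imply that $h_N$ is nondecreasing on a fixed interval $(0,y_0)$ for large $N$. For any $r>0$, the last factor in Eq. (26) is therefore at most

$$v^{3/2}\,\mathrm{Prob}(S\le2L)\le v^{3/2}e^{2r}\,\frac{w_N^+(r/L)}{w_N^+(0)}.$$

Equation (12) and the Cauchy–Schwarz inequality give $w_N^+(\eta)\le\Lambda^{N-n}\max_\pm w_n^\pm(0)$ for odd $n\le N$. Choose $n$ nearest to $\ell$. Equations (18) and (25) then bound the last display by $Ce^{2r}v^3e^{-cr^{2/3}(v-1)}$. For large fixed $r$, this outweighs the growth of $\rho^N$.

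Dominated convergence, with $\Pi_N$ averaged over parity, now yields

$$\boxed{\;Z(L)\simeq\frac{\kappa^3b}{\sqrt{2\pi}\,(a^2+b^2)^2}\Big(\frac\sigma L\Big)^{4/3}e^{\kappa L}\,\Phi(s),\qquad \Phi(s)=\int_0^\infty e^{sv}\,v^{-3}\,h(v^{-3/2})\,dv.\;} \tag{27}$$

The same argument shows that $X/q\ell$ converges in distribution to the density $e^{sv}v^{-3}h(v^{-3/2})/\Phi(s)$. The transition is thus rounded over a range of forces of order $L^{-2/3}$, and one scaling function describes all temperatures and pulling directions.

## Finite chains in the folded phase:

Now fix $\rho<1$. We tilt the increments so that a large $S$ becomes typical, as in [20,7,9]. Let

$$m(\mu)=\int k(x)e^{\mu x}dx=\frac{\kappa}{(a-\mu)(b+\mu)}.$$

Split $\ln[t\,m(\mu)]$ into an even part $\psi$ and an odd part $\tilde\psi$. The function

$$\psi(\mu)=\ln(\kappa t)-\tfrac12\ln[(a^2-\mu^2)(b^2-\mu^2)]$$

is convex, and $\psi(0)=\ln\rho<0$. It has a single zero $\lambda$ in $(0,\min(a,b))$. With $I=-\int_{-\lambda}^\lambda\psi\,d\mu=\int_{-\lambda}^\lambda\mu\psi'd\mu$, we find

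$$\lambda^2=\frac{\kappa^2+g^2}4-\kappa\sqrt{t^2+\frac{g^2}4},\qquad I=2a\,\mathrm{artanh}\frac\lambda a+2b\,\mathrm{artanh}\frac\lambda b-4\lambda. \tag{28}$$

Put $\omega=2\lambda/(N+1)$ and $\mu_i=\omega(N/2-i)$. Let $d_0,\dots,d_N$ be independent, with densities proportional to $k((-1)^id)\,e^{\mu_id}$. Define

$$D=\sum d_i,\qquad \hat S=\sum(N/2-i)\,d_i.$$

Let $\mathcal C$ be the convex set on which $d_0+\dots+d_{j-1}>0$ for $1\le j\le N/2$ and $d_j+\dots+d_N<0$ for $N/2<j\le N$. When $D=0$, we have $\hat S=\sum x_i$, and $\mathcal C$ says that all $x_j>0$.

Let $H_N$ be the joint density of $(D,\hat S)$ restricted to $\mathcal C$. Then, exactly,

$$W_N=t^{-2}\,e^{-\omega S_N}\,H_N(0,S_N)\,\exp\sum_{i=0}^N\big[\psi(\mu_i)+(-1)^i\tilde\psi(\mu_i)\big]. \tag{29}$$

By the midpoint rule, $\sum\psi(\mu_i)=-I/\omega+o(1)$. The alternating sum tends to $\tilde\psi(\lambda)=\ln[t\,m(\lambda)]$ for odd $N$, and to zero for even $N$. Similar sums give

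$$\langle D\rangle=O(1),\quad \langle\hat S\rangle=\frac I{\omega^2}+O(N),\quad \mathrm{Var}\,D\simeq\frac{2\psi'(\lambda)}\omega,\quad \mathrm{Var}\,\hat S\simeq\frac V{\omega^3},$$

where $V=\int_{-\lambda}^{\lambda}\mu^2\psi''d\mu=2\lambda^2\psi'(\lambda)-2I$. The correlation coefficient tends to zero because $\mu\psi''$ is odd. The $d_i$ have uniformly bounded exponential moments, so the standardized pair is asymptotically Gaussian.

Conditioning on $\mathcal C$ does not change this limit. A partial sum of $j$ terms in the definition of $\mathcal C$ has mean at least $cj-C$ in the required direction. By Chernoff's bound, it violates its constraint with probability at most $Ce^{-cj}$. Up to an error $Ce^{-cn}$, the event $\mathcal C$ thus depends only on $n$ increments at each end. For fixed $n$ these contribute negligibly to the standardized pair, and we then let $n\to\infty$.

The same argument shows that $\mathrm{Prob}(\mathcal C)$ tends to $p_+^2$ for odd $N$ and to $p_+p_-$ for even $N$. Here $p_\pm$ is the probability that a walk from the origin stays positive forever, when its step densities alternate in proportion to $k(\pm d)e^{\lambda d}$ and $k(\mp d)e^{\lambda d}$.

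Because $\mathcal C$ is convex, (i) and (ii) apply. Uniformly in $S$,

$$H_N(0,S)=\frac{\mathrm{Prob}(\mathcal C)\,\omega^2}{2\pi\sqrt{2\psi'(\lambda)V}}\Big[e^{-\omega^3(S-I/\omega^2)^2/2V}+o(1)\Big]. \tag{30}$$

To find $p_+$, sum over the first step that takes the walk below zero. Landing at $-y$ rather than at $0$ costs a factor $e^{-(b+\lambda)y}$ after an even number of positive positions, and $e^{-(a+\lambda)y}$ after an odd number. Using $t^2m(\lambda)m(-\lambda)=1$, we get

$$1-p_+=\frac{(a-\lambda)Q}{\kappa}+\frac{tP}{a+\lambda},$$

with $P$ and $Q$ evaluated at $\eta=0$, $z=t$. By Eq. (22), $B$ is positive definite there and has the eigenvector $(\kappa t,\,a^2-\lambda^2)$ with eigenvalue $\lambda$. The first row of this eigenvalue equation is $\kappa tP+(a^2-\lambda^2)Q=\kappa(a-\lambda)$. Together with the symmetry $a\leftrightarrow b$, this gives

$$p_+=\frac{2\lambda}{a+\lambda},\qquad p_-=\frac{2\lambda}{b+\lambda}. \tag{31}$$

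Finally we sum over $N$. Write $N+1=2\lambda\sqrt{L/I}\,(1+\xi)$. Then

$$\omega S_N+\frac I\omega=\sqrt{IL}\Big(2+\frac{\xi^2}{1+\xi}\Big)-2\lambda q+O(1/N).$$

Since $H_N\le C\omega^2$, the terms with $|\xi|>1/2$ are negligible, and the rest are dominated by a Gaussian of width $L^{-1/4}$ in $\xi$. On that scale, Eqs. (29) and (30) combine into the Gaussian $\exp[-2\lambda^2\psi'(\lambda)\sqrt{IL}\,\xi^2/V]$. Summing it and averaging over parity gives

$$\sum_N W_N\simeq\frac{e^{2\lambda q}}{t^2}\cdot\frac{t\,m(\lambda)p_+^2+p_+p_-}{2}\cdot\frac{I^{1/4}e^{-2\sqrt{IL}}}{2\sqrt\pi\,\psi'(\lambda)L^{3/4}}.$$

With Eq. (31), this is

$$\boxed{\;Z(L)\simeq\frac{\lambda^2I^{1/4}e^{2\lambda q}\,\big[1+\kappa t/(a^2-\lambda^2)\big]}{\sqrt\pi\;t^2\,\psi'(\lambda)\,(a+\lambda)(b+\lambda)}\;L^{-3/4}\,e^{\kappa L-2\sqrt{IL}}.\;} \tag{32}$$

The function $(\ln Z-\kappa L)/\sqrt L$ is convex in the force, so its limit $-2\sqrt I$ may be differentiated. This gives the force–extension law of the folded chain:

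$$\frac{\langle X\rangle}{\sqrt L}\to\frac{2q\lambda}{\sqrt I},\qquad \frac{\langle Y\rangle}{\sqrt L}\to\frac1{\sqrt I}\Big(\mathrm{artanh}\frac\lambda a-\mathrm{artanh}\frac\lambda b\Big). \tag{33}$$

A transverse force shears the crystal by an amount comparable to its size, although the bulk free energy remains $-J$.

Equations (27) and (32) can be checked against each other. The known tail $h(y)\simeq72\sqrt{6/\pi}\,y^2e^{-6y^2}$ [21] and Laplace's method give, as $s\to-\infty$,

$$\Phi(s)\simeq(8/3)^{1/4}\,|2s|^{7/8}\exp\big[-(8/3)^{1/2}|2s|^{3/4}\big].$$

Inserting the small-$\lambda$ forms $\lambda^2\simeq2|\ln\rho|/\sigma^2$ and $I\simeq\frac23\sigma^2\lambda^3$ in Eq. (32) reproduces this, including the prefactor in Eq. (27).

## Phase diagram in the $[f_x,f_y,T]$ space:

By Eq. (13), the folded phase of the ZL chain is the region

$$|f_y|<J,\qquad f_xq<u+Jq-k_BT\,\ln\frac{4Jk_BT}{J^2-f_y^2}. \tag{34}$$

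The section $f_y=0$ is the phase diagram of [2]. A transverse force $|f_y|\ge J$ unfolds the chain at every temperature, however strongly it is compressed along $x$.

Fix a force with $|f_y|<J$ and vary $T$. If $f_xq\le u+Jq$, then $\rho$ increases from zero to infinity, and there is one transition. Otherwise $\rho$ diverges at both ends and has a single minimum, at $k_BT=f_xq-u-Jq$. The sequence extended, folded, extended occurs exactly when that minimum is below one:

$$0<f_xq-u-Jq<\frac{J^2-f_y^2}{4eJ}. \tag{35}$$

Suppose that $u+Jq>0$, and pull at an angle $\vartheta\in[0,\pi/2]$ to the $x$ axis. Some force on this ray satisfies Eq. (35) if and only if $f_xq$ reaches $u+Jq$ before $f_y$ reaches $J$. This is the condition

$$\tan\vartheta<\frac{Jq}{u+Jq}. \tag{36}$$

At larger angles, $\rho$ increases with both $T$ and $|\mathbf f|$ throughout $|f_y|<J$. The critical force then decreases monotonically with temperature. For the values $q=2$ and $u/J=0.01$ used in [2], the critical angle is just below $45^\circ$.

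## Conclusions:

The ZL model is solvable in closed form for a force of any direction. The exponent $3/2$ found for pulling along the stacking axis [2,4,5] holds on the entire phase boundary, both in the ZL model and on the lattice. The direction enters the critical law only through $\rho$ and $\sigma$. A transverse force thus differs from stiffness, which makes the lattice transition first order [5]. It also differs from the addition of a third dimension, where a first order transition was recently proved for weak coupling between planes [22].

Reentrance, whose generality was raised as a question in [2], does depend on direction. It disappears at the angle set by Eq. (36).

The form $L^{-3/4}e^{-c\sqrt L}$ and the $L^{2/3}$ scale of the critical extension are familiar from the IPDSAW at zero force [6,8,9]. Equations (27) and (32) give the corresponding ZL results for every force direction, with explicit constants and throughout the critical window. Their proofs rely on continuous segment lengths, and we do not claim them for the lattice walk. Together with Eq. (33), they provide finite-chain benchmarks for methods that infer folding parameters from measured extensions.
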